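\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Fbar}{\overline{\FF}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{On the semi-simplicity of $U_p$ in all weights,\\ for almost all $p$.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}
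Consider a newform $f$ with level $N$, weight $k\geq2$, character $\eps$ and
Hecke eigenvalues $a_n$. We say that $f$ is \emph{regular} at a prime
$p\nmid N$ if
\begin{equation}\label{hecke}
x^2-a_px+\eps(p)p^{k-1}
\end{equation}
has two distinct roots. This is the condition for $U_p$ to be semi-simple on the
plane spanned by $f(z)$ and $f(pz)$, and it is conjectured to hold always.
Coleman and Edixhoven \cite{CE} proved it for $k=2$. For $k\geq3$ they deduced
it from the semi-simplicity of a crystalline Frobenius, and hence from Tate's
conjecture. Our results need no conjecture and cover all weights
simultaneously, at the cost of a set of primes of density zero. The simplest one
is this: \emph{if $N$ is square free, there is a set of primes of density zero,
depending only on $N$, outside which $U_p$ is semi-simple on $S_k(\Gamma_0(Np))$
and on $S_k(\Gamma_0(Np^2))$ for every~$k$.} We also treat odd weights,
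non-trivial characters and levels with square factors. For instance, \emph{for
every primitive character $\eps$ and almost every multiple $N$ of its conductor,
there is a set of primes of density one at which all newforms of level $N$ and
character $\eps$, of all weights $k\geq2$, are regular.}

For a single form, Chebotarev's theorem shows that the irregular primes have
density zero (compare \cite{Serre}). This gives no information on the union of
these sets over the infinitely many forms of a given level. In level one,
regularity is known for all $k$ and $p$ by an argument with congruences, for
which see the journal version of Gouv\^ea's paper \cite{Gouvea}. Ulmer settled
weight three assuming the conjecture of Birch and Swinnerton-Dyer over function
fields (see \cite[\S1]{CE}). Saha \cite{Saha} has studied the question along a
Hida family, and Chiriac \cite{Chiriac} for Hilbert modular forms. Calegari and
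Talebizadeh Sardari \cite{CS} consider the related equation $a_p=0$ with $N$ and
$p$ fixed and $k$ varying.

Our method is a sieve by auxiliary primes $\ell$. If $f$ is irregular at $p$,
then $\Frob_p$ is unipotent in the projective mod $\ell$ representation of $f$,
for every $\ell\neq p$. The forms of level $N$, of all weights together, give
only $O(\ell^2)$ such representations. In one with image $\PSL_2(\FF_Q)$, a
random element is unipotent with probability about $2/Q$. So the representations
with $Q\geq\ell^2$ have a bounded sum of probabilities. They are independent,
hence $\Frob_p$ is unipotent in none of them with a probability that is bounded
below uniformly in~$\ell$. The representations with $Q=\ell$ could spoil this
estimate. We eliminate all but $O(\ell)$ of them by computing the quadratic
character that measures the difference between $\PGL_2$ and $\PSL_2$. Each
$\ell$ then removes a fixed proportion of the remaining primes~$p$.

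Section~\ref{sec2} sets up the sieve and applies it in square free level, and
Section~\ref{sec3} deals with other levels and characters. Section~\ref{sec4}
draws the consequences for $U_p$ and for the Ramanujan bound. In
Section~\ref{sec5} we estimate the number of exceptional primes up to~$x$.

We do not prove the full conjecture. The exceptional set should be empty, and we
cannot show that it is finite. There are also levels and characters for which
the sieve gives less than density one; see Remark~\ref{limits}.

\section{The case of square free level.}\label{sec2}
For a Dirichlet character $\eps$ modulo $N$, let $P(N,\eps)$ be the set of
primes $p\nmid N$ at which some newform of level $N$, character $\eps$ and
weight at least two is not regular. Density means natural density.

\begin{theorem}\label{squarefree}
If $N$ is square free, then $P(N,1)$ has density zero.
\end{theorem}

The tools for the proof will be used again, so we develop them for an arbitrary
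pair $(N,\eps)$. Implied constants depend only on $N$. The parity of the weight
$k$ is fixed by $\eps(-1)=(-1)^k$. Write $\eps=\prod_{q|N}\eps_q$, with $\eps_q$
of $q$-power conductor. Call a prime $q|N$ \emph{special} if $q^2\nmid N$ and
$\eps_q=1$, and \emph{principal} if the conductor of $\eps_q$ is the exact power
of $q$ dividing~$N$.

Let $G=\Gal(\overline\QQ/\QQ)$, with Haar measure $\mu$ of mass one, and let
$D_q\supset I_q$ be a decomposition and an inertia group at $q$. We view
Dirichlet characters as characters of $G$. The letter $\ell$ denotes a prime
with $\ell\geq5$ and $\ell>N+1$. Let $\omega_\ell\colon G\to\FF_\ell^*$ be the
cyclotomic character and $\chi_\ell$ the quadratic character of
conductor~$\ell$. Fix a ring morphism $\overline\ZZ\to\Fbar_\ell$. A newform $f$
of level $N$, weight $k$ and character $\eps$ then has an odd semi-simple
representation $\rho_f\colon G\to\GL_2(\Fbar_\ell)$, unramified outside $N\ell$,
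in which $\Frob_p$ has characteristic polynomial (\ref{hecke}). We need three
known facts about it.

\begin{itemize}
\item[(A)] If $q$ is special, $\rho_f(I_q)$ is unipotent, and the two
eigenvalues of a Frobenius element of $D_q$ have ratio $q$. If $q$ is principal,
$\rho_f|_{I_q}\cong\eps_q\oplus1$. For every $q|N$, the ramification groups
$D_q^u$ with $u>\mathrm{ord}_q(N)$ act trivially. These statements follow from
local-global compatibility \cite{Carayol}.

\item[(B)] There is a mod $\ell$ eigenform $h$ of level $N$, character $\eps$
and weight $k_0$, with $2\leq k_0\leq\ell+1$, such that
$\rho_f\cong\omega_\ell^i\otimes\rho_h$ for some $i$ (\cite[Thm.~3.4]{Edix}; the
result goes back to Serre, Tate, Jochnowitz \cite{Joch} and Ash--Stevens
\cite{AS}). Comparing determinants gives $k_0\equiv k\bmod2$. If $\rho_f$ is
irreducible, then $h$ is cuspidal, and the semi-simplification of
$\rho_h|_{I_\ell}$ is
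\[
\omega_\ell^{k_0-1}\oplus1\qquad\mbox{or}\qquad
\theta^{k_0-1}\oplus\theta^{\ell(k_0-1)},
\]
where $\theta\colon I_\ell\to\FF_{\ell^2}^*$ is a fundamental character of level
two (Deligne and Fontaine, see \cite[Thms.~2.5 and~2.6]{Edix}).

\item[(C)] Let $\ell\geq7$, and let $\pi\colon G\to\PGL_2(\Fbar_\ell)$ be the
projectivization of $\rho_f$. By Dickson's classification
\cite[Thm.~2.47]{DDT} there are two possibilities. Either $\pi(G)$ is conjugate
to $\PSL_2(\FF_Q)$ or $\PGL_2(\FF_Q)$ for a power $Q=Q(\pi)$ of $\ell$, and we
call $\pi$ \emph{large}. Or $\pi(G)$ has order prime to $\ell$ and is cyclic,
dihedral, $A_4$, $S_4$ or $A_5$, and we call $\pi$ \emph{small}.
\end{itemize}

For $\ell\geq7$, let $\Sigma_\ell$ be the set of conjugacy classes of the $\pi$
obtained from all newforms of level $N$, character $\eps$ and weight at least
two. The spaces of mod $\ell$ forms and cusp forms of weight $k_0\geq2$ have the
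same dimensions as in characteristic zero, and these are $O(k_0)$. Hence (B)
gives
\begin{equation}\label{count}
|\Sigma_\ell|=O(\ell^2).
\end{equation}
Put
\[
U(\pi)=\{g\in G:\pi(g)^\ell=1\},\qquad
B_\ell=\bigcup_{\pi\in\Sigma_\ell}U(\pi).
\]
These sets are open, closed and stable under conjugation. The set $U(\pi)$
depends only on $\ell$ and $\ker\pi$, and it equals $\ker\pi$ if $\pi$ is small.
An invertible matrix with a double eigenvalue is a scalar times a unipotent
matrix, so
\begin{equation}\label{bad}
p\in P(N,\eps),\ p\neq\ell\quad\Longrightarrow\quad\Frob_p\in B_\ell.
\end{equation}
For large $\pi$, let $\eta_\pi\colon G\to\{\pm1\}$ be the character whose kernel
is the inverse image of $\PSL_2(\FF_Q)$. Then $U(\pi)\subset\ker\eta_\pi$.

\begin{lemma}\label{sign}
With $O(\ell)$ exceptions, every large $\pi\in\Sigma_\ell$ with $Q(\pi)=\ell$
satisfies $\eta_\pi=\chi_\ell^{k-1}\eta$, where $\eta$ is a character of order
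at most two whose conductor involves only non-special prime divisors of $N$, and
\[
\eta(q)=\chi_\ell(q)^k\quad\mbox{for every special prime $q$.}
\]
\end{lemma}
\begin{proof}
We discard the $O(\ell)$ classes that arise in (B) from $k_0=(\ell+1)/2$ or
$k_0=(\ell+3)/2$. Conjugate $\pi(G)$ into $\PGL_2(\FF_\ell)$. A matrix whose
eigenvalues have ratio $z$ satisfies $\mathrm{tr}^2/\det=z+2+z^{-1}$. So if the
ratio $z$ for $\pi(g)$ is not $-1$, then
\begin{equation}\label{legendre}
\eta_\pi(g)=\left(\frac{z+2+z^{-1}}{\ell}\right).
\end{equation}
Write $\eta_\pi=\chi_\ell^u\eta$, with $\eta$ unramified at the primes not
dividing~$N$.

Choose $\sigma\in I_\ell$ such that $\theta(\sigma)$ generates $\FF_{\ell^2}^*$.
As $\omega_\ell=\theta^{\ell+1}$ on $I_\ell$, we have $\chi_\ell(\sigma)=-1$. By
(B), the ratio for $\pi(\sigma)$ is $z=\xi^{k_0-1}$, where $\xi$ has order
$\ell-s$ and $s=\pm1$. Since $1\leq k_0-1\leq\ell$ and
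$k_0-1\neq(\ell-s)/2$, we have $z\neq-1$. Let $y^2=z$. Then
$y^{\ell-s}=(-1)^{k_0-1}$, and therefore
\[
(y+y^{-1})^\ell=(-1)^{k_0-1}(y+y^{-1}).
\]
As $z+2+z^{-1}=(y+y^{-1})^2$, formula (\ref{legendre}) gives
$\eta_\pi(\sigma)=(-1)^{k_0-1}$. Thus $u\equiv k-1\bmod2$.

Let $q$ be special. Elements of $I_q$ have ratio $1$, so $\eta$ is unramified at
$q$. A Frobenius element at $q$ has ratio $q$, which is not $-1$ because
$\ell>N+1$. Since $q+2+q^{-1}=(q+1)^2/q$, formula (\ref{legendre}) gives
$\chi_\ell(q)^{k-1}\eta(q)=\chi_\ell(q)$.
\end{proof}

The next lemma rests on a familiar property of products of simple groups, due to
Hall \cite{Hall}.

\begin{lemma}\label{indep}
Let $\pi_i\in\Sigma_{\ell_i}$, $1\leq i\leq n$, be large, and suppose that
$\ker\pi_i\neq\ker\pi_j$ whenever $i\neq j$ and $\ell_i=\ell_j$. Let $H$ be an
open normal subgroup of $G$, with $G/H$ abelian, on which all $\eta_{\pi_i}$ are
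trivial. Then on each coset of $H$, with its normalized measure, the events
$U(\pi_i)$ are independent, and $U(\pi_i)$ has probability at most $3/Q(\pi_i)$.
\end{lemma}
\begin{proof}
Put $Q_i=Q(\pi_i)$ and $\Delta_i=\PSL_2(\FF_{Q_i})$. This non-abelian simple
group is the commutator subgroup of $\pi_i(G)$, so $\pi_i(H)=\Delta_i$. The
centralizer of $\Delta_i$ in $\pi_i(G)$ is trivial, hence
\[
\ker\pi_i=\{g\in G:[g,H]\subset H\cap\ker\pi_i\}.
\]
Moreover $|\Delta_i|=Q_i(Q_i^2-1)/2$ determines $\ell_i$. So the groups
$H\cap\ker\pi_i$ are pairwise distinct.

It follows that $H\to\prod_i\Delta_i$ is onto. Indeed, suppose that
$H\to\prod_{i<n}\Delta_i$ is onto, with kernel $H'$. Then $\pi_n(H')$ is normal
in $\Delta_n$. If it were trivial, $\pi_n|_H$ would factor through
$\prod_{i<n}\Delta_i$, hence through one of the factors, and two of the kernels
would coincide. So $\pi_n(H')=\Delta_n$.

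Consequently $(\pi_i)_i$ maps the coset $gH$ uniformly onto
$\prod_i\pi_i(g)\Delta_i$, which proves independence. The group $\Delta_i$ has
$Q_i^2$ unipotent elements, so the probability of $U(\pi_i)$ is $0$ or
$2Q_i/(Q_i^2-1)$.
\end{proof}

We can now state the sieve. Fix $b\in(\ZZ/4N\ZZ)^*$, and let $\Gamma$ be the set
of $g\in G$ that raise the $4N$th roots of unity to the power $b$. Suppose given
an infinite set $\cL$ of primes $\ell\geq7$, a constant $c>0$, and subsets
$R_\ell\subset\FF_\ell^*$ with $|R_\ell|\geq c(\ell-1)$ for $\ell\in\cL$. Call
$\pi\in\Sigma_\ell$ \emph{active} if $U(\pi)$ contains some $g\in\Gamma$ with
$\omega_\ell(g)\in R_\ell$. Let $s_\ell$ be the measure of the union of the
$U(\pi)$ with $\pi\in\Sigma_\ell$ small and active.

\begin{proposition}\label{sieve}
Suppose that, as $\ell$ runs through $\cL$,
\begin{itemize}
\item[\rm(i)] the number of large active $\pi\in\Sigma_\ell$ with $Q(\pi)=\ell$
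is $O(\ell)$;
\item[\rm(ii)] $s_\ell$ tends to zero.
\end{itemize}
Then there is a $\kappa\in(0,1)$ such that, for every finite $S\subset\cL$,
\begin{equation}\label{ineq}
\mu\Bigl(\Gamma\cap\bigcap_{\ell\in S}B_\ell\Bigr)
\leq(1-\kappa)^{|S|}+\sum_{\ell\in S}s_\ell.
\end{equation}
The primes $p\in P(N,\eps)$ with $p\equiv b\bmod4N$ have density zero.
\end{proposition}
\begin{proof}
By (\ref{count}) and (i), the sum of $3/Q(\pi)$ over the large active
$\pi\in\Sigma_\ell$ is at most
\[
O(\ell^2)\cdot\ell^{-2}+O(\ell)\cdot\ell^{-1}\leq A,
\]
with $A>0$ independent of $\ell$. Let $B'_\ell$ be the union of the
corresponding sets $U(\pi)$, and put
$C_\ell=B'_\ell\cup\{g:\omega_\ell(g)\notin R_\ell\}$. An element of
$\Gamma\cap B_\ell$ lies in $C_\ell$, or in $U(\pi)$ for a small active $\pi$.
So for (\ref{ineq}) it suffices to bound the measure of
$\bigcap_{\ell\in S}C_\ell$.

Let $H$ be the subgroup fixing the roots of unity of order
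$4N\prod_{\ell\in S}\ell$. For large $\pi\in\Sigma_\ell$, the conductor of
$\eta_\pi$ divides $4N\ell$. So Lemma~\ref{indep} applies to the large active
$\pi$ for all $\ell\in S$, once we keep a single $\pi$ for each kernel. We have
$3/Q(\pi)\leq1/2$, and $1-t\geq\exp(-2t)$ for $0\leq t\leq1/2$. Hence on each
coset of $H$ the events $B'_\ell$ are independent, and each has probability at
most $1-\exp(-2A)$. The map $(\omega_\ell)_{\ell\in S}$ is constant on the
cosets of $H$ and is uniformly distributed in $\prod_{\ell\in S}\FF_\ell^*$.
Averaging over the cosets, we get
\[
\mu\Bigl(\bigcap_{\ell\in S}C_\ell\Bigr)\leq
\prod_{\ell\in S}\Bigl(1-\frac{|R_\ell|}{\ell-1}\exp(-2A)\Bigr).
\]
This gives (\ref{ineq}), with $\kappa=c\exp(-2A)$.

By (\ref{bad}) and Chebotarev's theorem, the upper density of the primes in
question is at most the left side of (\ref{ineq}). By (ii), for any $n$ we can
choose $S$ with $|S|=n$ and $\sum_{\ell\in S}s_\ell\leq1/n$. So the upper
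density is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{squarefree}]
Here $k$ is even and all prime divisors of $N$ are special. Suppose first that
$N>1$, and let $q|N$ be prime. Let $\cL$ consist of the $\ell\geq7$ modulo which
$q$ has order greater than $5$; this omits only finitely many primes. Let
$R_\ell$ be the set of non-squares, and let $b$ be arbitrary.

The character $\eta$ of Lemma~\ref{sign} has conductor one. So, with $O(\ell)$
exceptions, a large $\pi$ with $Q(\pi)=\ell$ has $\eta_\pi=\chi_\ell$ and is not
active. This is~(i).

Let $\pi$ be small; here the analysis is like Ribet's in \cite{Ribet}. By (A),
$\pi$ is unramified outside $\ell$, and its image contains an element of order
greater than~$5$. The image is therefore cyclic or dihedral. In the dihedral
case, the field cut out by $\pi$ contains a quadratic field. The same holds in
the cyclic case, because complex conjugation has an image of order two. Being
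unramified outside $\ell$, this quadratic field is the one defined by
$\chi_\ell$. So $U(\pi)=\ker\pi\subset\ker\chi_\ell$, and $\pi$ is not active.
Thus $s_\ell=0$, and Proposition~\ref{sieve} applies for every~$b$.

For $N=1$ we give a short proof of the known fact that $P(1,1)$ is empty. There
are no cusp forms of level one and weight at most $8$. So for $\ell=5$ or $7$
the representation $\rho_f$ is reducible by (B), and it equals
$\omega_\ell^i\oplus\omega_\ell^j$ with $i-j$ odd. If $f$ is irregular at
$p\neq\ell$, then $p$ has odd order modulo $\ell$. Taking $\ell=7$ excludes
$p=5$. Taking $\ell=5$ gives $p\equiv1\bmod5$, so $a_p$ reduces to $2$ in
$\Fbar_5$. But $a_p=\pm2p^{(k-1)/2}$ with $k$ even, so some Galois conjugate of
$f$ has eigenvalue $-a_p$. That form is irregular at $p$ too, and we get $2=-2$
in $\Fbar_5$, a contradiction.
\end{proof}

\section{Other levels and characters.}\label{sec3}
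We return to an arbitrary pair $(N,\eps)$. Two things change: the character
$\eta$ of Lemma~\ref{sign} may be non-trivial, and small representations may be
active. Call an integer a \emph{local square} if it is a square in $\ZZ_r^*$ for
every non-special prime $r|N$. This depends only on its class modulo $4N$. The
characters $\eta$ of Lemma~\ref{sign} are trivial on local squares.

\begin{theorem}\label{general}
Let $b\in(\ZZ/4N\ZZ)^*$. In each of the following cases, the primes
$p\in P(N,\eps)$ with $p\equiv b\bmod4N$ have density zero.
\begin{itemize}
\item[\rm(a)] The character $\eps$ is even, there is a special prime, and $bd$
is a local square for some product $d\geq1$ of distinct special primes.
\item[\rm(b)] The character $\eps$ is odd, and $d$ or $bd$ is a local square for
some product $d>1$ of distinct special primes.
\item[\rm(c)] There is a special prime, and there is a principal prime $r$ such
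that the order of $\eps_r$ is not $1$, $2$, $3$, $4$ or $6$.
\item[\rm(d)] The character $\eps$ is primitive modulo $N$, no $\eps_q$ has
order two, and the order of some $\eps_r$ is at least $7$ and is not a power of
two. If $\eps$ is odd, we also require $\eps'(b)\neq\eps''(b)$ for every
factorization $\eps=\eps'\eps''$ into characters of coprime conductors.
\end{itemize}
\end{theorem}

When there is a special prime, the following lemma takes care of the small
representations.

\begin{lemma}\label{small}
Let $q$ be special, and let $\cL_0$ be the set of $\ell\geq7$ modulo which $q$
has order at least $\ell^{1/3}$. Then $\cL_0$ has density one among the primes.
The measure of the union of the $U(\pi)$ with $\pi\in\Sigma_\ell$ small tends to
zero as $\ell\to\infty$ in $\cL_0$.
\end{lemma}
\begin{proof}
Apart from finitely many, the primes $\ell\leq x$ outside $\cL_0$ divide
$\prod_{t\leq x^{1/3}}(q^t-1)$. So there are $O(x^{2/3})$ of them.

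Let $\ell\in\cL_0$ with $\ell>125$, and let $\pi$ be small. By (A), $\pi(G)$ has
an element of order at least $\ell^{1/3}>5$. So it is cyclic of order $n$ or
dihedral of order $2n$, with $n\geq\ell^{1/3}$. Accordingly $U(\pi)=\ker\pi$ is
the kernel of a character $\psi\colon G_K\to\Fbar_\ell^*$ of order $n$, where
$K$ is $\QQ$ or a quadratic field, and $\mu(U(\pi))\leq1/n$. The discriminant of
$K$ divides $4N\ell$, which leaves $O(1)$ choices for $K$. The character $\psi$
is tame above $\ell$. By the last statement of (A), the finite part of its
conductor divides $M\ell$, for an integer $M$ that depends only on $N$ and has
no prime factors outside~$N$. If $K$ is quadratic, the non-trivial automorphism
of $K$ takes $\psi$ to $\psi^{-1}$.

Fix $K$, and let $\Psi$ be the group of all characters $G_K\to\Fbar_\ell^*$ with
these last two properties. By class field theory, those unramified above $\ell$
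form a subgroup $\Psi_0$ of order $O(h_K)$, where $h_K$ is the class number. The
quotient $\Psi/\Psi_0$ is a group of characters of $(O_K/\ell O_K)^*$ of order
prime to $\ell$, inverted by conjugation if $K\neq\QQ$. Hence it is cyclic of
order at most $\ell+1$, and of order at most two if $\ell$ ramifies in~$K$. An
element of $\Psi$ of order $n$ has the same kernel as each of the $\varphi(n)$
generators of the group it generates. So the measure contributed by $K$ is at
most
\[
\sum_{\psi}\frac1{n(\psi)\,\varphi(n(\psi))},
\]
where $\psi$ runs over the elements of $\Psi$ of order $n(\psi)\geq\ell^{1/3}$.

Recall that $\varphi(n)=n^{1-o(1)}$. If $\ell$ ramifies in $K$, then
$|\Psi|=O(h_K)=O(\ell^{1/2}\log\ell)$, and the sum is at most
$\ell^{1/2-2/3+o(1)}$. Otherwise $|\Psi_0|=O(1)$ and $|\Psi|=O(\ell)$. Then
$\Psi$ has $O(n)$ elements of order $n$, and $n$ is one of the $\ell^{o(1)}$
divisors of $|\Psi|$. So the sum is at most $\ell^{-1/3+o(1)}$.
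\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
We apply Proposition~\ref{sieve}. In the first three cases we take
$\cL\subset\cL_0$, so that (ii) holds by Lemma~\ref{small}. In (a) and (b),
$\pi$ denotes a large representation with $Q(\pi)=\ell$ that is not one of the
exceptions of Lemma~\ref{sign}. To get (i) it is enough to show that $\pi$ is
not active.

(a) Take $\cL=\cL_0$, and let $R_\ell$ be the set of non-squares. We have
$\eta_\pi=\chi_\ell\eta$ with $\eta(d)=1$, hence $\eta(b)=1$. So
$\eta_\pi(g)=-1$ whenever $g\in\Gamma$ and $\omega_\ell(g)\in R_\ell$.

(b) Take $R_\ell=\FF_\ell^*$ and $\cL=\{\ell\in\cL_0:\chi_\ell(d)=-1\}$, which
is infinite because $d$ is not a square. Now $\eta_\pi=\eta$ and $\eta(d)=-1$.
If $d$ is a local square, no such $\pi$ exists. If $bd$ is a local square, then
$\eta(b)=-1$, so $\eta_\pi=-1$ on~$\Gamma$.

(c) Here we use inertia to enlarge the field of definition, as is done for
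example in \cite{Wiese}. Let $e$ be the order of $\eps_r$. Take
$R_\ell=\FF_\ell^*$ and $\cL=\{\ell\in\cL_0:\ell\not\equiv\pm1\bmod e\}$, which
is infinite because $\varphi(e)>2$. By (A), some element of $I_r$ has an
eigenvalue ratio $\zeta$ of order $e$. For large $\pi$, the element
$\zeta+\zeta^{-1}$ lies in $\FF_{Q(\pi)}$. It does not lie in $\FF_\ell$,
because $\zeta^\ell\neq\zeta^{\pm1}$. So $Q(\pi)\neq\ell$, and (i) holds.

(d) All primes dividing $N$ are principal. Let $m$ and $e$ be the orders of
$\eps$ and $\eps_r$; note that $r$ is odd. Choose $v\geq2$ with $2^v\nmid m$.
Let $\cL$ be the set of $\ell\geq7$ with $\ell\equiv1+2^v\bmod2^{v+1}$ that are
primitive roots modulo every odd prime power dividing $mr$. It is infinite by
Dirichlet's theorem. For $\ell\in\cL$, the number $\gcd(m,\ell-1)$ is a power of
two, so $\ell\not\equiv1\bmod e$. If $\ell\equiv-1\bmod e$, then $4\nmid e$ and
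the odd part of $e$ divides $3$, contradicting $e\geq7$. So (i) holds as in~(c).
Let $R_\ell$ be the set of non-squares if $\eps$ is even, and the set of
elements of odd order if $\eps$ is odd. Then $|R_\ell|\geq2^{-v}(\ell-1)$. We
show that no small $\pi$ is active.

The image of a small $\pi$ has an element of order $e\geq7$, so it is cyclic or
dihedral. Suppose that it is dihedral, and let $K$ be the quadratic field
defined by its subgroup of rotations. For $q|N$ the group $\pi(I_q)$ is cyclic
of order at least three, so it consists of rotations. Hence $K$ is unramified
outside $\ell$, and $K=\QQ(\sqrt\ell)$. The group $D_r$ preserves the line fixed
by $I_r$, and therefore also the other eigenline of $I_r$. So $\pi(D_r)$
centralizes $\pi(I_r)$ and consists of rotations, which means that $r$ splits in
$K$. This is impossible, as $\ell$ is not a square modulo~$r$.

So the image is cyclic, and $\rho_f$ is a sum of two characters. By (A) they are
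$\eps'\omega_\ell^i$ and $\eps''\omega_\ell^j$, where $\eps=\eps'\eps''$ is a
factorization with coprime conductors and $i-j\equiv k-1\bmod2$. Suppose that
$g\in\Gamma\cap U(\pi)$ and $\omega_\ell(g)\in R_\ell$. Then
\[
\omega_\ell(g)^{i-j}=\eps''(b)/\eps'(b)
\]
in $\Fbar_\ell$, and the right side has order dividing $m$. If $\eps$ is even,
the left side is a non-square in $\FF_\ell$, so its order is divisible by $2^v$.
This contradicts the choice of $v$. If $\eps$ is odd, both sides have odd order
dividing $\gcd(m,\ell-1)$, so they equal $1$. As $\ell\nmid m$, this gives
$\eps'(b)=\eps''(b)$, which was excluded. Thus $s_\ell=0$.
\end{proof}

\begin{corollary}\label{mostlevels}
Let $\eps$ be a primitive character, even or odd, of conductor $N_0$. For all
positive integers $M$ outside a set of density zero, the set of primes
$P(N_0M,\eps)$ has density zero.
\end{corollary}
\begin{proof}
Fix an integer $T\geq\max(N_0,4)$. The $M$ divisible by the square of a prime
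greater than $T$ have upper density at most $1/T$. In each invertible class
modulo $T!$, the sum of the reciprocals of the primes diverges. So almost every
$M$ is exactly divisible by some prime from each such class.

Hence, for $M$ outside a set of upper density at most $1/T$, the non-special
primes of $N=N_0M$ are at most $T$, and every invertible class modulo $T!$
contains a special prime. For such $M$ and any $b$, there is a special prime $d$
for which $bd$ is a local square. So (a) or (b) of Theorem~\ref{general} applies
to every $b$. Now let $T\to\infty$.
\end{proof}

\begin{remark}
The classes left out in (d) consist of the primes at which some Eisenstein
series of weight one, level $N$ and character $\eps$ has a double root.
\end{remark}

\begin{remark}\label{limits}
For every pair $(N,\eps)$, the primes outside $P(N,\eps)$ have positive lower
density, simply because complex conjugation does not lie in $B_\ell$. We meet
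two obstacles to density one in general. First, Lemma~\ref{sign} may exclude
nothing, and then we have no bound better than $O(\ell^2)$ in~(i). Second,
without a special prime we may be unable to control the small representations,
notably those with image $A_5$. Both obstacles occur when $N$ is prime and
$\eps$ is odd and quadratic.
\end{remark}

\section{Applications.}\label{sec4}
The deductions in this section are those of \cite[\S4]{CE}, with
Sections~\ref{sec2} and~\ref{sec3} in the place of Tate's conjecture.

\begin{theorem}
Suppose that $N$ is square free and $\eps=1$, or that Theorem~\ref{general}
applies to $(N,\eps)$ for every $b$. Then there is a set of primes $p$ of
density one with the following property. For every newform $f$ of level $N$,
character $\eps$ and weight $k\geq2$, one has
\[
|a_p|<2p^{(k-1)/2},
\]
and Frobenius at $p$ is semi-simple on the crystalline realization of the motive
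of $f$ and on its $\lambda$-adic realizations for all $\lambda\nmid p$.
\end{theorem}
\begin{proof}
Take the primes $p\nmid N$ outside $P(N,\eps)$. The roots of (\ref{hecke}) are
distinct, and both have absolute value $p^{(k-1)/2}$ by \cite{Deligne}. This
gives the strict inequality. In each realization, (\ref{hecke}) is the
characteristic polynomial of Frobenius \cite{Scholl}.
\end{proof}

\begin{theorem}\label{Up}
Let $N$ be square free. For all primes $p$ outside a set of density zero, the
operator $U_p$ is semi-simple on $S_k(\Gamma_0(Np))$ and on
$S_k(\Gamma_0(Np^2))$ for every $k\geq2$.
\end{theorem}
\begin{proof}
Exclude the divisors of $N$ and the sets $P(M,1)$ for $M|N$. By
Theorem~\ref{squarefree} these primes have density zero. Let $s\in\{1,2\}$. The
space $S_k(\Gamma_0(Np^s))$ is the direct sum of the $U_p$-stable subspaces with
basis $f(dp^iz)$, $0\leq i\leq s-t$. Here $f$ is a newform of level $Mp^t$, with
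$M|N$ and $t\leq s$, and $d$ divides $N/M$. On such a subspace the
characteristic polynomial of $U_p$ is
\[
x^{s-1}(x^2-a_px+p^{k-1})\quad\mbox{if $t=0$,}\qquad
x^{s-t}(x-a_p)\quad\mbox{if $t\geq1$.}
\]
For $t=0$ its roots are simple by the choice of $p$. For $t=1$ they are simple
because $a_p=\pm p^{k/2-1}$, and for $t=2$ the degree is one.
\end{proof}

\section{The number of exceptional primes.}\label{sec5}
In square free level the sieve uses all large $\ell$, and $s_\ell=0$. So it is
easily made quantitative.

\begin{theorem}
Let $N$ be square free. The number of primes $p\leq x$ that are excluded in
Theorem~\ref{Up} is
\[
O\Bigl(\frac{x}{\log x}\exp\bigl(-(\log\log x)^{1/4}\bigr)\Bigr).
\]
Under the Riemann hypothesis for Dedekind zeta functions, it is
$O\bigl(x\exp(-(\log x)^{1/4})\bigr)$.
\end{theorem}
\begin{proof}
It suffices to count the elements of $P(N,1)$ for square free $N>1$. Let $\cL$
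be as in the proof of Theorem~\ref{squarefree}, and let
$S=\{\ell\in\cL:\ell\leq L\}$ with $L$ large. Summing (\ref{ineq}) over $b$
shows that $B=\bigcap_{\ell\in S}B_\ell$ satisfies
\begin{equation}\label{measure}
\mu(B)=O\bigl(\exp(-c_1L/\log L)\bigr)
\end{equation}
for some $c_1>0$ depending on $N$.

Let $E$ be the compositum of $\QQ(i)$ and the fields cut out by the
$\pi\in\Sigma_\ell$ with $\ell\in S$. Let $n$ be its degree and $d_E$ the
absolute value of its discriminant. The set $B$ is the inverse image of a union
of conjugacy classes of $\Gal(E/\QQ)$. For each $\ell$, the group
$\Gal(\Fbar_\ell/\FF_\ell)$ permutes the $O(\ell^2)$ systems of eigenvalues of
level $N$, trivial character and weight between $2$ and $\ell+1$. The
representations in an orbit of length $d$ have the same kernel, and are realized
over $\FF_{\ell^d}$ \cite[Lemme~6.13]{DS}. So the orbit cuts out a field of
degree at most $\ell^{4d}$. Therefore
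\[
\log n=O\Bigl(\sum_{\ell\leq L}\ell^2\log\ell\Bigr)=O(L^3).
\]
By \cite[Prop.~6]{Serre}, $\log d_E\leq n\log n+n\sum_r\log r$, where $r$ runs
over the primes ramified in $E$. Hence $\log\log d_E=O(L^3)$.

Let $\nu(x)$ be the number of primes $p\leq x$, unramified in $E$, with
$\Frob_p\in B$. By (\ref{bad}), the number we want is at most $\nu(x)+O(L)$. A
theorem of Lagarias, Montgomery and Odlyzko (\cite[Thm.~1.4]{LMO}, see also
\cite[Thm.~3]{Serre}) implies that $\nu(x)\leq C\mu(B)\Li(x)$ as soon as
$\log x\geq C(\log d_E)^2$, with $C$ absolute. This condition holds for
$L=c_2(\log\log x)^{1/3}$, if $c_2>0$ is small enough and $x$ is large. The
first bound now follows from (\ref{measure}).

Under the Riemann hypothesis, \cite[Thm.~4]{Serre} gives
\[
\nu(x)\leq\mu(B)\bigl(\Li(x)+O(x^{1/2}(\log d_E+n\log x))\bigr).
\]
We can then take $L=c_3(\log x)^{1/3}$ with $c_3>0$ small, and (\ref{measure})
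gives the second bound.
\end{proof}

\end{document}
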